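\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{A short proof of the Denjoy-Wolff Theorem for uniformly quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher recently showed that the iterates of a uniformly quasiregular self-map of the unit ball of $\R^n$ either have relatively compact orbits or converge to one boundary point, and that the map is non-expanding for a suitable Gromov hyperbolic metric. We give a short proof. A non-expanded metric comes directly from the supremum of the hyperbolic distances between two orbits, with no invariant conformal structure. A single estimate for the Euclidean length of an almost shortest chain then gives both the convergence of the iterates and Gromov hyperbolicity, with no Morse Lemma. The argument applies equally to Fletcher's own metric, whose Schwarz-Pick Lemma we reprove briefly, so his theorem is recovered exactly as stated.
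\end{abstract}

\maketitle

\section{Introduction}

By the Denjoy-Wolff Theorem, the iterates of a holomorphic self-map of the disk with no fixed point converge to a point of the circle. Beardon \cite{Bea97} and Karlsson \cite{Kar01} showed that this is really a statement about non-expanding maps of spaces with some form of negative curvature. A uniformly quasiregular map $f:\B^n\to\B^n$, $n\geq 2$, may expand the hyperbolic metric $\rho$, so their results do not apply to it directly.

Fletcher and Macclure \cite{FM20} treated proper surjective maps of $\B^3$, and Fletcher \cite[Theorem 1.2]{Fle26} settled the general case. His proof, the only one we know of, starts from the invariant conformal structure $G$ of Iwaniec and Martin \cite{IM96}. He reworks the proof of Poletsky's inequality relative to $G$ to obtain a non-expanded modulus metric $d_G$, and passes to a chain metric. He then uses the Morse Lemma to extend the quasi-isometry invariance of Gromov hyperbolicity to roughly geodesic spaces, and finishes with Karlsson's argument. Bounded orbits are handled by results from \cite{Cal84,HMM}.

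The purpose of this paper is to show that much less is needed. We keep Fletcher's chains, but ask very little of the quantity that is summed along them.

\begin{definition}
\label{def:gauge}
A {\it gauge} for $f:\B^n\to\B^n$ is a symmetric function $D:\B^n\times\B^n\to[0,\infty)$ such that
\begin{enumerate}
\item[(G1)] $D(f(x),f(y))\leq D(x,y)$ for all $x,y$;
\item[(G2)] $c\rho\leq D\leq\omega(\rho)$ for some $c>0$ and some homeomorphism $\omega$ of $[0,\infty)$.
\end{enumerate}
Fix $r>0$. A {\it chain} from $x$ to $y$ is a sequence $x=z_0,\ldots,z_N=y$ with $D(z_{i-1},z_i)\leq r$ for each $i$. The {\it chain metric} of $D$ at scale $r$ is
\[ d(x,y)=\inf\sum_{i=1}^N D(z_{i-1},z_i), \]
the infimum being over all chains from $x$ to $y$.
\end{definition}

Our first statement supplies two gauges.

\begin{theorem}[Schwarz-Pick Lemma]
\label{thm:sp}
Let $f:\B^n\to\B^n$ be uniformly quasiregular.
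\begin{enumerate}[(a)]
\item The function $D_f(x,y)=\sup_{m\geq 0}\rho(f^m(x),f^m(y))$ is a gauge for $f$.
\item If $f$ preserves the bounded measurable conformal structure $G$, then the metric built from $d_G$ in \cite{Fle26} is a chain metric of a gauge for $f$.
\end{enumerate}
\end{theorem}

Part (a) takes two lines, and is all that the dynamics requires. Part (b) is there so that the next theorem contains \cite[Theorem 1.2]{Fle26} with the very metric used there.

\begin{theorem}[Denjoy-Wolff Theorem]
\label{thm:dw}
Let $f:\B^n\to\B^n$ be uniformly quasiregular, and let $d$ be the chain metric of any gauge for $f$ at any scale. Then $(\B^n,d)$ is a proper Gromov hyperbolic metric space with the Euclidean topology and with Gromov boundary $\Sph^{n-1}$, and $f$ does not expand $d$. Precisely one of the following alternatives occurs.
\begin{enumerate}[(a)]
\item All orbits are relatively compact in $\B^n$. In this case either the iterates converge locally uniformly to a point $x_0\in\B^n$, which is the only fixed point of $f$ and is attracting or super-attracting, or else $f$ is a uniformly quasiconformal homeomorphism onto $\B^n$ and an isometry of $d$, and $f^{k_j}\to\id$ locally uniformly for some $k_j\to\infty$.
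\item The iterates converge locally uniformly to a point $w\in\Sph^{n-1}$; in particular $|f^m(x)-f^m(y)|\to0$ for all $x,y$. For each $x$, the steps $d(f^m(x),f^{m+1}(x))$ form a non-increasing sequence with a limit $s\geq0$, and some horofunction $h$ of $d$ satisfies $h(x)=0$ and $h(f^m(y))\leq d(x,y)$ for all $y\in\B^n$ and $m\geq0$.
\end{enumerate}
\end{theorem}

The proof rests on the inequality
\[ |x-y|\leq Ce^{-(x|y)_0/L} \]
of Lemma \ref{lem:key}, where $(x|y)_0$ is the Gromov product for $d$. It holds because an almost shortest chain must recede from the origin linearly, while Euclidean lengths decay exponentially. Convergence to $w$ follows from it at once, without Gromov hyperbolicity. Applying it at other base points gives Gromov hyperbolicity as well.

Several of the ideas are borrowed. Taking a supremum over the iterates is a standard device, familiar for the uniformly Lipschitzian maps of Goebel and Kirk \cite{GK73}. Lemma \ref{lem:key} is a form of Karlsson's visibility estimate for Floyd boundaries, see \cite{Kar03}, where orbits of non-expanding maps are also considered. The record times in Proposition \ref{prop:escape} are from \cite{Kar01}. The deduction of hyperbolicity from \eqref{eq:ruler} is a case of the quasiruler criterion of Blach\`ere, Ha\"issinsky and Mathieu \cite[Theorem A.1]{BHM11}. Proposition \ref{prop:dicho} is a case of Ca\l{}ka's theorem \cite{Cal84}. Proposition \ref{prop:bounded} goes back to Hinkkanen, Martin and Mayer \cite{HMM}, and we prove it by the retraction argument of Bedford \cite{Bed83} and Abate \cite{Aba89}. We prove all of these steps in full, and quote no result of \cite{Fle26}. What is new is the observation that uniform equicontinuity of the iterates can replace the conformal structure, the way these pieces are combined, and the shorter route to Theorem \ref{thm:sp}~(b).

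Section 2 lists the classical facts that we use, and Section 3 proves Theorem \ref{thm:sp}. Chain metrics are studied in Section 4, and Theorem \ref{thm:dw} is proved in Section 5. Section 6 raises two questions. A reader content with the gauge $D_f$ may omit Sections \ref{ss:modulus} and \ref{ss:modgauge}.

\section{Preliminaries}

\subsection{Metrics}
\label{ss:metrics}

The metric $\rho$ has density $2/(1-|z|^2)$, so that
\begin{equation}
\label{eq:rho}
\rho(0,z)=\log\frac{1+|z|}{1-|z|},\qquad 1-|z|^2\leq 4e^{-\rho(0,z)}.
\end{equation}
We write $[x,y]$ for the hyperbolic geodesic segment. It is a straight segment or an arc shorter than a semicircle, so it lies in the closed Euclidean ball having the chord from $x$ to $y$ as a diameter. Hyperbolic triangles are slim: each point of a side is within $\rho$-distance $1$ of one of the other two sides.

The Gromov product of a metric $d$ on $\B^n$ is $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. The triangle inequality gives
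\begin{equation}
\label{eq:product}
0\leq (x|y)_o\leq d(o,x),\qquad (x|y)_o\leq (x|y)_p+d(o,p).
\end{equation}
The metric is {\it Gromov hyperbolic} if $(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta$ for a fixed $\delta$ and all $o,x,y,z$. A {\it Gromov sequence} is one with $(x_k|x_m)_0\to\infty$ as $k,m\to\infty$, and two such sequences are equivalent if $(x_k|y_k)_0\to\infty$. To say that the Gromov boundary is $\Sph^{n-1}$ means that the Gromov sequences are the sequences converging to a point of $\Sph^{n-1}$, and that two are equivalent exactly when their limits agree. A {\it horofunction} is a locally uniform limit of functions $d(\cdot,y_i)-d(x,y_i)$ with $|y_i|\to1$.

\subsection{Quasiregular maps}
\label{ss:qr}

Quasiregular maps are taken to be non-constant, and $f$ is {\it uniformly quasiregular} if all its iterates are $K$-quasiregular for one $K$. We need three facts.
\begin{enumerate}
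\item[(Q1)] There is a homeomorphism $\omega_{n,K}$ of $[0,\infty)$ with $\rho(g(x),g(y))\leq\omega_{n,K}(\rho(x,y))$ for every $K$-quasiregular $g:\B^n\to\B^n$. This is the quasiregular Schwarz Lemma \cite[Theorem 11.2]{Vuo88}.
\item[(Q2)] Quasiregular maps are open \cite[Theorem I.4.1]{Rickman}.
\item[(Q3)] A locally uniform limit of $K$-quasiregular maps is $K$-quasiregular or constant \cite[Theorem VI.8.6]{Rickman}.
\end{enumerate}
A fixed point to which the iterates converge uniformly on a neighbourhood is {\it super-attracting} if it is a branch point, and {\it attracting} otherwise. Remark \ref{rem:attract} reconciles this with the infinitesimal definition of \cite{HMM}.

\subsection{Modulus of path families}
\label{ss:modulus}

Let $M$ denote conformal modulus. A property holds for {\it almost every path} if the paths for which it fails have modulus zero. If every path of $\Gamma'$ has a subpath in $\Gamma$, then $M(\Gamma')\leq M(\Gamma)$. Let $U$ be a proper subdomain of $\R^n$ and let $f:U\to U$ be quasiregular. The following facts are standard.
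\begin{enumerate}
\item[(M1)] Almost every path in $U$ is rectifiable, meets a given null set in zero length, and is a path along which $f$ is locally absolutely continuous with respect to arclength (Fuglede); see \cite[Sections 6, 28 and 33]{Vaisala}.
\item[(M2)] Almost everywhere, $f$ is differentiable and $J_f>0$. For measurable $u\geq0$, the function $y\mapsto\sum_{f(x)=y}u(x)$ is measurable and has integral $\int_U uJ_f$; see \cite[Chapters I and II]{Rickman}.
\item[(M3)] If $M(\Gamma)=0$, then $M(f(\Gamma))=0$. This follows from Poletsky's inequality \cite[Theorem II.8.1]{Rickman}.
\item[(M4)] If $\beta:[a,b)\to U$ is a path and $f(x)=\beta(a)$, there is a maximal lift $\alpha:[a,b')\to U$ with $\alpha(a)=x$ and $f\circ\alpha=\beta|_{[a,b')}$. If $b'<b$, then $\alpha$ eventually leaves every compact subset of $U$; see \cite[Section II.3]{Rickman}.
\end{enumerate}

For a continuum $A\subset U$, let $\Gamma(A)$ consist of the paths $[a,b)\to U$ that start in $A$ and eventually leave every compact subset of $U$. A rectifiable path of this kind has an endpoint on $\partial U$. So by (M1), $\Gamma(A)$ may be used in place of the usual family of paths joining $A$ to $\partial U$ in $U$. The modulus metric is $\mu_U(x,y)=\inf_A M(\Gamma(A))$, over continua containing $x$ and $y$. In the ball,
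\begin{equation}
\label{eq:Phi}
\mu_{\B^n}=\Phi\circ\rho,\qquad \Phi(t)\geq 2^{n-1}c_nt,
\end{equation}
where $\Phi$ is a homeomorphism of $[0,\infty)$ and $c_n>0$ depends only on $n$; see \cite[Theorem 9.17 and Section 10.2]{HKV}.

\section{Gauges and the Schwarz-Pick Lemma}

\subsection{The supremum gauge}

\begin{proof}[Proof of Theorem \ref{thm:sp}~(a)]
The term $m=0$ and (Q1) give $\rho\leq D_f\leq\omega_{n,K}(\rho)$, which is (G2). Replacing $x,y$ by $f(x),f(y)$ deletes the term $m=0$ from the supremum, which gives (G1).
\end{proof}

\subsection{The modulus gauge}
\label{ss:modgauge}

We recall the definitions of \cite{Fle26}. A bounded measurable conformal structure on $U$ is a field $G$ of symmetric positive-definite matrices of determinant $1$ whose norms $|v|_{G(x)}=\langle G(x)v,v\rangle^{1/2}$ lie between $\lambda^{-1}|v|$ and $\lambda|v|$ for a constant $\lambda$. We take $G$ to be Borel, with these bounds holding everywhere. The map $f$ {\it preserves} $G$ if, for almost every $x$,
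\begin{equation}
\label{eq:inv}
|Df(x)v|_{G(f(x))}=J_f(x)^{1/n}|v|_{G(x)}\quad\text{for all }v\in\R^n.
\end{equation}
For a Borel function $\eta:U\to[0,\infty]$ and a locally rectifiable path $\gamma$, put
\[ \ell_\eta(\gamma)=\int\eta(\gamma(t))\,|\gamma'(t)|_{G(\gamma(t))}\,dt, \]
computed in any locally absolutely continuous parametrization. Call $\eta$ {\it admissible} for $\Gamma$ if $\ell_\eta(\gamma)\geq1$ for almost every $\gamma\in\Gamma$. Then
\[ M_G(\Gamma)=\inf_{\eta\text{ admissible}}\int_U\eta^n,\qquad d_G(x,y)=\inf_{A\ni x,y}M_G(\Gamma(A)). \]
By (M1) and (M2), changing $G$ on a null set affects none of these notions. Multiplying densities by $\lambda$ shows that
\begin{equation}
\label{eq:comp}
\lambda^{-n}\mu_U\leq d_G\leq\lambda^n\mu_U.
\end{equation}

The next inequality is the main assertion of \cite[Theorem 1.1]{Fle26}. As there, we push a density forward, following Poletsky, and lift paths, following Vuorinen \cite{Vuo85}. The saving is that we discard bad paths in the source rather than in the target. The classical inequality then disposes of their images, and its proof need not be reopened.

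\begin{proposition}
\label{prop:dG}
If the quasiregular map $f:U\to U$ preserves $G$, then $d_G(f(x),f(y))\leq d_G(x,y)$ for all $x,y\in U$.
\end{proposition}

\begin{proof}
It is enough to show that $M_G(\Gamma(f(A)))\leq M_G(\Gamma(A))$ for every continuum $A$. Let $\eta$ be admissible for $\Gamma(A)$. Let $E$ be a Borel null set outside which $f$ is differentiable, $J_f>0$ and \eqref{eq:inv} holds. Define
\[ \zeta(y)^n=\sum_{x\in f^{-1}(y)\setminus E}\frac{\eta(x)^n}{J_f(x)}, \]
and increase $\zeta$ on a null set to make it Borel. Then $\int\zeta^n=\int\eta^n$ by (M2), and by \eqref{eq:inv},
\[ \zeta(f(x))\,|Df(x)v|_{G(f(x))}\geq\eta(x)\,|v|_{G(x)}\qquad(x\notin E). \]
By (M1) and the chain rule, we may integrate this along almost every path. Hence there is a family $\Gamma_0$ of modulus zero such that
\[ \ell_\zeta(f\circ\alpha)\geq\ell_\eta(\alpha)\geq1\qquad\text{for all }\alpha\in\Gamma(A)\setminus\Gamma_0. \]
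Each $\beta\in\Gamma(f(A))$ has a maximal lift $\alpha$ starting in $A$, and $\alpha\in\Gamma(A)$. Indeed, this is (M4) if $b'<b$, and if $b'=b$ it holds because $f$ maps compact sets to compact sets. By (M3), almost every $\beta$ has no subpath in $f(\Gamma_0)$. For almost every $\beta$ we therefore have $\alpha\notin\Gamma_0$ and $\ell_\zeta(\beta)\geq\ell_\zeta(f\circ\alpha)\geq1$. So $\zeta$ is admissible for $\Gamma(f(A))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp}~(b)]
The metric of \cite[Definition 6.1 and Theorem 1.2]{Fle26} is the infimum of $\sum\psi(d_G(z_{i-1},z_i))$ over sequences whose steps satisfy $d_G(z_{i-1},z_i)\leq R$. Here $R>0$ is fixed and
\[ \psi(u)=\max\{2^{n-1}c_n\Phi^{-1}(u),\,u/2\}. \]
As $\psi$ is a homeomorphism of $[0,\infty)$, this is the chain metric of $D=\psi\circ d_G$ at scale $\psi(R)$. Proposition \ref{prop:dG} gives (G1). By \eqref{eq:Phi} and \eqref{eq:comp}, we have $2^{n-2}c_n\lambda^{-n}\rho\leq D\leq\psi(\lambda^n\Phi(\rho))$, which is (G2).
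\end{proof}

\section{Chain metrics}

From now on, $d$ is the chain metric of a gauge $D$ for $f$ at scale $r$. Put
\[ \epsilon=\omega^{-1}(r),\qquad L=\max\{1/c,\ r/\epsilon,\ r\}. \]
The constants $C,C_0,C_1,C_2$ below depend only on $c$, $\omega$ and $r$.

\begin{lemma}
\label{lem:basic}
The function $d$ is a proper metric inducing the Euclidean topology, $f$ does not expand $d$, and
\begin{equation}
\label{eq:qi}
\rho/L\leq d\leq L(\rho+1).
\end{equation}
\end{lemma}

\begin{proof}
Cutting $[x,y]$ into at most $\rho(x,y)/\epsilon+1$ pieces of length at most $\epsilon$ produces a chain, and gives the upper bound. The lower bound follows from $D\geq\rho/L$ and the triangle inequality for $\rho$. Chains can be reversed and concatenated, so $d$ is a metric. If $\rho(x,y)\leq\epsilon$, then $d(x,y)\leq\omega(\rho(x,y))$. With \eqref{eq:qi}, this shows that $d$ and $\rho$ have the same topology and the same bounded sets, so $d$ is proper. Finally, by (G1), $f$ maps each chain to a chain with no larger sum.
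\end{proof}

Here is the main estimate.

\begin{lemma}
\label{lem:key}
For all $x,y\in\B^n$ we have $|x-y|\leq Ce^{-(x|y)_0/L}$.
\end{lemma}

\begin{proof}
Let $x\neq y$. Take a chain $x=z_0,\ldots,z_N=y$, with consecutive points distinct, whose partial sums $0=t_0<\cdots<t_N=S$ satisfy $S\leq d(x,y)+1$. Then $d(x,z_i)\leq t_i$ and $d(z_i,y)\leq S-t_i$. Using $\max\{a,b\}=\frac12(a+b)+\frac12|a-b|$, we get
\[ d(0,z_i)\geq\max\{d(0,x)-t_i,\ d(0,y)-S+t_i\}\geq(x|y)_0-\tfrac12+|t_i-t_*|, \]
where $t_*=\frac12(d(0,x)-d(0,y)+S)$.

Let $\gamma:[0,S]\to\B^n$ run along $[z_{i-1},z_i]$ at constant hyperbolic speed during $[t_{i-1},t_i]$. This speed is at most $L$, because $\rho\leq LD$. For $t\in[t_{i-1},t_i]$ we have $|t-t_i|\leq r$, and hence $\rho(\gamma(t),z_i)\leq Lr$. So \eqref{eq:qi} gives
\[ \rho(0,\gamma(t))\geq\frac{d(0,z_i)}{L}-1-Lr\geq\frac{(x|y)_0+|t-t_*|}{L}-C_0. \]
By \eqref{eq:rho}, the Euclidean speed of $\gamma$ is at most $2Le^{-\rho(0,\gamma(t))}$. Therefore
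\[ |x-y|\leq 2Le^{C_0}e^{-(x|y)_0/L}\int_{\R}e^{-|t-t_*|/L}\,dt=4L^2e^{C_0}e^{-(x|y)_0/L}.\qedhere \]
\end{proof}

The following proposition is not needed for the convergence of the iterates.

\begin{proposition}
\label{prop:gromov}
The space $(\B^n,d)$ is Gromov hyperbolic, with Gromov boundary $\Sph^{n-1}$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}
\label{eq:ruler}
(x|y)_p\leq C_1\qquad\text{whenever }p\in[x,y].
\end{equation}
Lemma \ref{lem:key} and \eqref{eq:qi} used only (G2), which is unchanged when $D$ is pulled back by a M\"obius automorphism of $\B^n$. So we may assume that $p=0$. Then $x$ and $y$ lie on opposite radii, and $|x-y|\geq|x|$. If $|x|\geq\frac12$, then Lemma \ref{lem:key} bounds $(x|y)_0$. Otherwise $(x|y)_0\leq d(0,x)\leq L(\log3+1)$. This proves \eqref{eq:ruler}.

Next we claim that, for all $o,x,y$,
\begin{equation}
\label{eq:dist}
\big|(x|y)_o-d(o,[x,y])\big|\leq C_2:=2(C_1+2L).
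\end{equation}
By \eqref{eq:product} and \eqref{eq:ruler}, $(x|y)_o\leq d(o,[x,y])+C_1$. For the other direction, slimness and the connectedness of $[x,y]$ give a point $p\in[x,y]$ within $\rho$-distance $1$, and so within $d$-distance $2L$, of both $[o,x]$ and $[o,y]$. By \eqref{eq:product} and \eqref{eq:ruler} again, $(o|x)_p$ and $(o|y)_p$ are at most $C_1+2L$. Expanding the products, we find
\[ (x|y)_o=d(o,p)+(x|y)_p-(o|x)_p-(o|y)_p\geq d(o,[x,y])-C_2, \]
which proves \eqref{eq:dist}.

Slimness also gives $d(o,[x,z])\geq\min\{d(o,[x,y]),d(o,[y,z])\}-2L$. By \eqref{eq:dist}, $d$ is therefore Gromov hyperbolic with $\delta=2C_2+2L$.

To identify the boundary, it suffices to check that $(x_k|y_k)_0\to\infty$ if and only if $|x_k|\to1$ and $|x_k-y_k|\to0$. The forward implication follows from \eqref{eq:product} and Lemma \ref{lem:key}. Conversely, these two conditions force $[x_k,y_k]$ to leave every compact set, by Section \ref{ss:metrics}, and then \eqref{eq:dist} applies.
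\end{proof}

\section{The Denjoy-Wolff Theorem}

In this section $f:\B^n\to\B^n$ is uniformly quasiregular. Given $x\in\B^n$, we write $x_m=f^m(x)$ and $a_m=d(x,x_m)$. Since $f$ does not expand $d$, the steps $d(x_m,x_{m+1})$ are non-increasing.

\begin{proposition}
\label{prop:dicho}
Either all orbits are bounded in $(\B^n,d)$, or $a_m\to\infty$ for every $x$.
\end{proposition}

\begin{proof}
Suppose that $a_m\not\to\infty$ for some $x$, so that $(x_m)$ accumulates at some $p\in\B^n$. Let $I=\{m:d(x_m,p)\leq1\}$. By properness there is a finite set $F\subset I$ such that each $x_m$ with $m\in I$ is within $\frac12$ of some $x_k$ with $k\in F$. For each $k\in F$, choose $j_k\geq1$ with $d(x_{k+j_k},p)\leq\frac12$. For $m$ and $k$ as above,
\[ d(x_{m+j_k},p)\leq d(x_m,x_k)+d(x_{k+j_k},p)\leq1, \]
so $m+j_k\in I$. Thus $I$ has bounded gaps. As the steps are bounded, so is $(x_m)$. Every other orbit stays within a bounded distance of this one.
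\end{proof}

\begin{proposition}
\label{prop:bounded}
If all orbits are bounded, then alternative (a) of Theorem \ref{thm:dw} holds.
\end{proposition}

\begin{proof}
By the Arzel\`a-Ascoli Theorem, every sequence of iterates has a subsequence converging locally uniformly to a self-map of $\B^n$. Choose $f^{m_j}\to g$ with $m_{j+1}>2m_j$, and put $k_j=m_{j+1}-m_j$. Along a subsequence of indices $j$ we have $f^{k_j}\to P$ and $f^{k_j-m_j}\to u$. Then $P\circ g=g$ and $g\circ u=P$, so
\[ P\circ P=P\circ g\circ u=g\circ u=P. \]
Hence the image of $P$ is its set of fixed points, which is closed in $\B^n$. If $P$ is not constant, this image is also open by (Q2) and (Q3). So $P$ is either constant or the identity.

Suppose that $P\equiv x_0$. As $P$ commutes with $f$, we have $f(x_0)=x_0$. The functions $d(f^m(\cdot),x_0)$ are then non-increasing in $m$, and tend to $0$ locally uniformly along $k_j$. So $f^m\to x_0$ locally uniformly. Thus $x_0$ is the only fixed point, and it is attracting or super-attracting.

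Suppose that $P=\id$. Then
\[ d(x,y)=\lim_j d(f^{k_j}(x),f^{k_j}(y))\leq d(f(x),f(y))\leq d(x,y), \]
so $f$ is an isometry. Any subsequential limit $v$ of $f^{k_j-1}$ satisfies $f\circ v=\id$, so $f$ is onto. The iterates of $f$ are therefore $K$-quasiconformal homeomorphisms of $\B^n$, and so are their inverses.
\end{proof}

\begin{proposition}
\label{prop:escape}
If $a_m\to\infty$ for every $x$, then alternative (b) of Theorem \ref{thm:dw} holds.
\end{proposition}

\begin{proof}
Fix $x$. There are infinitely many {\it record times}, that is, integers $m$ with $a_m\geq a_j$ for all $j\leq m$. For a record time $m$, for $0\leq k\leq m$ and for $y\in\B^n$,
\begin{equation}
\label{eq:record}
d(f^k(y),x_m)\leq d(y,x_{m-k})\leq d(x,y)+a_m.
\end{equation}
By compactness and the Arzel\`a-Ascoli Theorem, there are record times $m_i\to\infty$ such that $x_{m_i}$ tends to some $w\in\Sph^{n-1}$ and $d(\cdot,x_{m_i})-a_{m_i}$ tends to a horofunction $h$. Clearly $h(x)=0$, and \eqref{eq:record} gives $h(f^k(y))\leq d(x,y)$.

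Now take $x=0$. Then \eqref{eq:record} says that $2(f^k(y)|x_{m_i})_0\geq d(0,f^k(y))-d(0,y)$ once $m_i\geq k$. Applying Lemma \ref{lem:key} and letting $i\to\infty$, we obtain
\begin{equation}
\label{eq:wolff}
|f^k(y)-w|\leq C\exp\left(\frac{d(0,y)-d(0,f^k(y))}{2L}\right).
\end{equation}
Since $d(0,f^k(y))\geq a_k-d(0,y)$, it follows that $f^k\to w$ locally uniformly. The assertion about the steps was noted at the start of this section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dw}]
Lemma \ref{lem:basic} and Proposition \ref{prop:gromov} give the assertions about $d$. The two alternatives exclude each other, and one of them holds by Propositions \ref{prop:dicho}, \ref{prop:bounded} and \ref{prop:escape}.
\end{proof}

\begin{remark}
\label{rem:attract}
In \cite{HMM}, a fixed point $x_0$ which is not a branch point is classified by its generalized derivatives, the limits of rescalings of $f$ at $x_0$. To see that the point $x_0$ of Proposition \ref{prop:bounded} is also attracting in this sense, it is enough to find $N$ with $|f^N(x)-x_0|\leq\frac12|x-x_0|$ near $x_0$, since this inequality passes to such limits.

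Small $d$-balls about $x_0$ are forward invariant, so all iterates are injective on one of them. Being $K$-quasiconformal there, they are quasisymmetric on a smaller Euclidean ball $B$ about $x_0$, with a common distortion function $\theta$ \cite[Theorem 11.14]{Hei01}. Choose $t>0$ with $B(x_0,t)\subset f(B)$. Given $x\in B\setminus\{x_0\}$, write $x=f^k(y)$ with $y\in B$ and $k\geq0$ maximal. Then $y\notin f(B)$, so $|y-x_0|\geq t$. For $N$ so large that $f^N(B)\subset B$, we get
\[ \frac{|f^N(x)-x_0|}{|x-x_0|}=\frac{|f^k(f^N(y))-f^k(x_0)|}{|f^k(y)-f^k(x_0)|}\leq\theta\Big(t^{-1}\sup_B|f^N-x_0|\Big), \]
and the right side tends to $0$ as $N\to\infty$.
\end{remark}

\section{Open questions}

Two questions are suggested by the proof.

\begin{enumerate}[1.]
\item Take the gauge $D_f$ and $r=1$. In the escaping case, \eqref{eq:rho}, \eqref{eq:qi} and \eqref{eq:wolff} give
\[ |f^k(0)-w|\leq C\,(1-|f^k(0)|)^{\kappa},\qquad \kappa=\frac{1}{2L^2}, \]
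with $C$ and $\kappa$ depending only on $n$ and $K$. For holomorphic maps of the disk, Wolff's Lemma gives the exponent $\frac12$. What is the best exponent for given $n$ and $K$?
\item Fletcher \cite{Fle26} asks whether $d_G$ itself is Gromov hyperbolic when $n\geq3$. The proof of Proposition \ref{prop:gromov} derives hyperbolicity from \eqref{eq:qi} and \eqref{eq:ruler} alone. Does $d_G$ satisfy \eqref{eq:ruler}?
\end{enumerate}

\end{document}
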